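\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\id}{{\sf id}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\renewcommand{\Re}{{\sf Re}\,}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator*{\wlim}{w-lim}
\numberwithin{equation}{section}

\begin{document}
\title[Canonical models in arbitrary dimension]{Canonical models for holomorphic iteration in arbitrary dimension}
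\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Arosio's theorem on canonical models to complex Banach manifolds. A canonical semi-model exists if the model space is superreflexive and the manifold has bounded geometry along an orbit, in particular if the manifold is hyperbolic and cocompact. Canonical pre-models exist as soon as the model space is reflexive, and on bounded convex domains they need no further geometric assumption. For the Hilbert ball both models are Hilbert balls, and similarly for bounded symmetric domains of finite rank. Counterexamples show that the hypotheses cannot be dropped. One of them is a linear self-map of a pseudoconvex domain of finite type in $\C^3$ with no canonical semi-model.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

The iterates of a holomorphic self-map $f\colon X\to X$ are best understood when $f$ can be compared with an automorphism $\vp$ of another manifold $\Lambda$. The comparison may go in either direction. A {\sl semi-model} $(\Lambda,h,\vp)$ is given by a holomorphic map $h\colon X\to\Lambda$ with $h\circ f=\vp\circ h$ such that the sets $\vp^{-n}(h(X))$ fill $\Lambda$. A {\sl pre-model} is given by a holomorphic map $h\colon\Lambda\to X$ with $f\circ h=h\circ\vp$. In the unit disc $\D$, the basic examples are Valiron's semi-model of a hyperbolic map \cite{Va} and Poggi-Corradini's pre-model at a repelling boundary point \cite{PC}.

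Let $k_X$ and $\kappa_X$ be the Kobayashi pseudodistance and pseudometric. The {\sl divergence rate} and the {\sl forward $m$-step} of $f$ are
$$c(f)=\lim_{m}\frac{k_X(x,f^m(x))}{m},\qquad s_m(x)=\lim_n k_X(f^n(x),f^{n+m}(x)).$$
A {\sl backward orbit} is a sequence $y=(y_n)$ with $f(y_{n+1})=y_n$. Its {\sl backward $m$-step} is $\sigma_m(y)=\lim_nk_X(y_n,y_{n+m})$, and it has {\sl bounded step} if $\sigma_1(y)<\infty$. Its class $[y_n]$ consists of the backward orbits $(z_n)$ with $\sup_nk_X(z_n,y_n)<\infty$. Our starting point is the main result of \cite{Ar}, proved for univalent maps in \cite{AB,Ar0}.

\begin{theorem}[Arosio]\label{old}
Let $X$ be a finite dimensional Kobayashi hyperbolic manifold which is cocompact, that is, $X/{\rm Aut}(X)$ is compact. Let $f\colon X\to X$ be holomorphic.

{\rm (a)} There is a semi-model $(Z,\ell,\tau)$ through which all Kobayashi hyperbolic semi-models factor, and
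\begin{equation}\label{F}
\lim_m(f^m)^*k_X=\ell^*k_Z,\quad \lim_m(f^m)^*\kappa_X=\ell^*\kappa_Z,\quad c(\tau)=c(f)=\lim_m\frac{s_m(x)}m.
\end{equation}

{\rm (b)} If $(y_n)$ is a backward orbit with bounded step, there is a pre-model $(Z,\ell,\tau)$ which is universal among those associated with $[y_n]$, and for $z\in[y_n]$,
\begin{equation}\label{Bk}
\lim_m(\ell\circ\tau^{-m})^*k_X=k_Z,\quad\lim_m(\ell\circ\tau^{-m})^*\kappa_X=\kappa_Z,\quad c(\tau)=\lim_m\frac{\sigma_m(z)}m.
\end{equation}
In both cases $Z$ is a holomorphic retract of $X$.
\end{theorem}

Altavilla--Arosio--Guerini \cite{AAG} obtained canonical models on bounded domains of $\C^q$ along orbits on which the squeezing function tends to $1$. Forn\ae ss--Pal \cite{FP} studied the related union problem under a uniform lower bound for the squeezing function. The questions on backward orbits left open in \cite{Ar} are treated in \cite{AG,AFGK}. The constructions of models go back to Forn\ae ss--Sibony \cite{FS} and rest on normal families. To our knowledge they have no counterpart in infinite dimension, even for the Hilbert ball.

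In this paper we do without local compactness. From now on manifolds are modelled on complex Banach spaces, and $\B_E$ is the open unit ball of $E$. An {\sl $r$-chart} at $x$ is a chart $\B_E\to X$ centred at $x$ whose image contains the Kobayashi ball of centre $x$ and radius $r$. We say that $X$ has {\sl bounded geometry} along an orbit if the points at bounded distance from it have $r$-charts with a uniform $r$ (Definition \ref{bg}). This holds for every orbit if $X$ is hyperbolic and cocompact. In infinite dimension one has to ask that the sets $\vp^{-n}(h(X))$ fill a dense subset of $\Lambda$, and that $\Lambda$ be complete in the universal property; see Definition \ref{semi} and Remark \ref{shift}.

\begin{theorem}\label{A}
Let $E$ be a superreflexive Banach space and let $f\colon X\to X$ be holomorphic. Assume that $X$ has bounded geometry, modelled on $E$, along an orbit of $f$. Then $f$ has a canonical semi-model $(Z,\ell,\tau)$. The manifold $Z$ is complete hyperbolic and modelled on a superreflexive space, and \eqref{F} holds.
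\end{theorem}

If $X$ is finite dimensional and cocompact, this is the semi-model of Theorem \ref{old}. Backward iteration requires less.

\begin{theorem}\label{B}
Let $X$ be a hyperbolic manifold modelled on a reflexive Banach space, let $f\colon X\to X$ be holomorphic, and let $(y_n)$ be a backward orbit with bounded step.
\begin{enumerate}
\item If $X$ has bounded geometry along $(y_n)$, then there is a canonical pre-model $(Z,\ell,\tau)$ associated with $[y_n]$, with $Z$ possibly disconnected.
\item If $X$ is any bounded convex domain, then {\rm (1)} applies, $Z$ is connected, and \eqref{Bk} holds.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{C}
If $X$ is a bounded symmetric domain of finite rank, then Theorems \ref{A} and \ref{B} apply to every holomorphic self-map, and each base space $Z$ is a bounded symmetric domain of finite rank or a point. If $X$ is a Hilbert ball, so is $Z$.
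\end{theorem}

One would like Theorem \ref{A} to hold on every complete hyperbolic manifold, or at least on every cocompact one, or on every convex domain covered by Theorem \ref{B}. All three statements are false, and superreflexivity cannot be weakened to reflexivity.

\begin{theorem}\label{Dd}
There is a holomorphic self-map with no canonical semi-model on each of the following:
\begin{enumerate}
\item a complete hyperbolic, bounded pseudoconvex domain in $\C^3$ with real analytic boundary;
\item the unit ball of $\ell^\infty$, which is homogeneous;
\item the unit ball of a separable reflexive space, the map fixing the origin;
\item a bounded convex domain in a separable Hilbert space.
\end{enumerate}
In case {\rm (1)} the map is linear, and there is no canonical semi-model in the sense of Theorem \ref{old} either, even if singular base spaces are allowed. Moreover, Theorem \ref{B} fails on the unit ball of $c_0$.
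\end{theorem}

In the first part we prove Theorem \ref{A}. As in \cite{Ar}, we work with non-autonomous systems and start from the direct limit, endowed with the limit of the Kobayashi distances. Its completion $Z$ embeds locally in an ultrapower of $E$. We show that it is a Lipschitz graph over the direct limit $V$ of the tangent spaces; for a linear map, $V$ is the asymptote studied by K\'erchy \cite{Ke}. An iteration in the disc algebra lifts small discs of $V$ approximately to $X$, and this gives the complex structure. To compute $k_Z$ we have to lift large discs, which we do by gluing sprays in the manner of Cartan and Forstneri\v c (see \cite[Chapter 5]{Fo}).

In the second part we prove Theorem \ref{B}. The class $[y_n]$ is the fixed point set of a holomorphic self-map of a manifold of sequences, and the result is close in spirit to the work of Mazet--Vigu\'e \cite{MV} on fixed point sets. The manifold of sequences is in general not reflexive, and holomorphic maps are not weakly continuous. We overcome this by showing that repeated weak limits converge quadratically. The third part contains the counterexamples.

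\part{Forward iteration}
\section{Preliminaries}

Manifolds are Hausdorff, and connected unless otherwise stated. We normalize $k_\D(0,t)=\artanh|t|$, and write $B_X(x,r)$ for the open Kobayashi ball. We call $X$ {\sl hyperbolic} if $k_X$ is a distance which induces the topology. The Cauchy estimates, the identity principle and Cartan's uniqueness theorem are valid in Banach spaces \cite{FV}.

We fix a free ultrafilter $\omega$ on $\N$. The ultrapower $E^\omega$ is the quotient of $\ell^\infty(E)$ by the sequences with $\lim_\omega\|v_m\|=0$. If $E$ is superreflexive (for example a Hilbert space, or $L^p$ with $1<p<\infty$), then $E^\omega$ is superreflexive, hence reflexive \cite{He}. We write $\wlim$ for weak limits along $\omega$.

A locally bounded map which is weakly holomorphic on affine discs is holomorphic. A uniformly bounded sequence of holomorphic maps defines a holomorphic map into the $\ell^\infty$-sum of the targets. If the maps take values in one reflexive space, their weak limit is holomorphic, and its differential is the weak limit of the differentials.

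\begin{definition}\label{bg}
An {\sl $r$-chart} at $x\in X$, {\sl modelled on $E$}, is a biholomorphism $\phi$ from $\B_E$ onto an open subset of $X$ containing $B_X(x,r)$, with $\phi(0)=x$. The manifold $X$ has {\sl bounded geometry along} a sequence $(x_n)$ if for every $R>0$ there are $r>0$ and $n_0$ such that every point of $\bigcup_{n\ge n_0}B_X(x_n,R)$ has an $r$-chart. We add {\sl modelled on $E$} if the same normed space $E$ can be used for all these charts.
\end{definition}

\begin{lemma}\label{chart}
For every $r>0$ there is $M\ge2$ such that every $r$-chart $\phi$ at a point $x\in X$ has the following properties.
\begin{enumerate}
\item If $\|u\|,\|v\|\le 1/M$, then $M^{-1}\|u-v\|\le k_X(\phi(u),\phi(v))\le2\|u-v\|$.
\item If $k_X(x,p)<M^{-2}$, then $p=\phi(u)$ with $\|u\|\le Mk_X(x,p)$.
\item If $g\colon X\to Y$ is holomorphic and $\psi$ is an $r$-chart at $g(x)$, then $\psi^{-1}\circ g\circ\phi$ is defined for $\|u\|\le1/M$, and there its first two differentials have norm at most $M$.
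\item Let $\psi$ map $\B_E$ biholomorphically onto an open subset of $\B_E$ containing $\psi(0)+a\B_E$, with $\|\psi(0)\|\le1/(4M^2)$. Then $\phi\circ\psi$ is an $r'$-chart, where $r'=\min\{1/(2M^2),a/M\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The upper bound in (1) holds because $\kappa_{\B_E}(u;v)\le2\|v\|$ for $\|u\|\le1/2$. Join $p,q\in B_X(x,r/8)$ by a chain of discs of length less than $r/4$. If $g$ is one of these discs, with $g(0)$ a vertex of the chain, then $g$ maps $\{|t|<s\}$ into $B_X(x,r)$, where $s=\tanh(r/2)$. By the Schwarz lemma, $\|\phi^{-1}g(t)-\phi^{-1}g(0)\|\le2|t|/s$ there. Summing over the chain gives
$$\|\phi^{-1}(p)-\phi^{-1}(q)\|\le 2s^{-1}k_X(p,q).$$
This proves (1) and (2) for large $M$, and (4) follows from them. The map in (3) sends $(\tanh r)\B_E$ into a unit ball, so the Cauchy estimates apply.
\end{proof}

\begin{proposition}\label{ex}
\begin{enumerate}
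\item If $X$ is modelled on $E$, hyperbolic and cocompact, then it has bounded geometry modelled on $E$ along every sequence.
\item $\B_E$ has bounded geometry modelled on $E$ along the constant sequence $0$.
\item If $X\subset E$ is a bounded convex domain and $y\in X$, then $u\mapsto y+u$ is a $(\frac12\log2)$-chart modelled on $(E,N_y)$, for some equivalent norm $N_y$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $X_r$ be the interior of the set of points having an $r$-chart modelled on $E$. These sets are ${\rm Aut}(X)$-invariant and increase as $r\to0$. They cover $X$ by hyperbolicity and Lemma \ref{chart}(4). Hence one of them is $X$.

(2) We have $k_{\B_E}(0,p)=\artanh\|p\|$ and $\|p-q\|\le 2k_{\B_E}(p,q)$, so the charts $u\mapsto p+(1-\|p\|)u$ will do.

(3) Let $N_y$ be the norm whose open unit ball is $\{v:y+\overline\D v\subset X\}$. For $v\neq0$ there is $\lambda$ with $|\lambda|=1/N_y(v)$ and $y+\lambda v\notin X$. By the Hahn--Banach theorem there is a functional $L$ with $\Re L<1=\Re L(\lambda v)$ on $X-y$. Then $|L(v)|\ge N_y(v)$. If $y+v\in X$, comparison with the half-plane $\{\Re<1\}$ gives $k_X(y,y+v)\ge\frac12\log(1+N_y(v))$.
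\end{proof}

\begin{remark}
The argument for (2) also shows that a domain in $\C^q$ has bounded geometry along any sequence on which its squeezing function tends to $1$. Thus the hypothesis of Theorem \ref{A} includes that of \cite{AAG}.
\end{remark}

\section{Non-autonomous iteration}\label{NA}

A {\sl forward system} on $X$ is a family of holomorphic self-maps $(f_{n,m})_{m\ge n\ge0}$ with $f_{n,n}=\id$ and $f_{j,m}\circ f_{n,j}=f_{n,m}$. A family of maps $(h_n\colon X\to Q)$ is {\sl compatible} if $h_m\circ f_{n,m}=h_n$. This section is devoted to the following result.

\begin{theorem}\label{direct}
Let $E$ be superreflexive, and assume that $X$ has bounded geometry modelled on $E$ along the orbit $x_n=f_{0,n}(x_0)$ of a forward system. Then there are a complete hyperbolic manifold $Z$, modelled on a closed subspace of $E^\omega$, and compatible holomorphic maps $\alpha_n\colon X\to Z$ such that $Z_0=\bigcup_n\alpha_n(X)$ is dense and the following hold.
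\begin{enumerate}
\item If $Q$ is complete hyperbolic and $(h_n\colon X\to Q)$ is a compatible holomorphic family, there is a unique holomorphic $\Gamma\colon Z\to Q$ with $\Gamma\circ\alpha_n=h_n$ for all $n$.
\item $\lim_mf_{n,m}^*k_X=\alpha_n^*k_Z$ and $\lim_mf_{n,m}^*\kappa_X=\alpha_n^*\kappa_Z$.
\item If $\dim E<\infty$, then $Z_0=Z$, and $Q$ need not be complete in {\rm (1)}.
\end{enumerate}
\end{theorem}

Consider on $X\times\N$ the pseudodistance given by the non-increasing limit
$$d((x,n),(y,j))=\lim_mk_X(f_{n,m}(x),f_{j,m}(y)).$$
Let $(Z,d)$ be the completion of the associated metric space, and let $\alpha_n(x)$ be the class of $(x,n)$. The sets $\alpha_n(X)$ are connected and increasing, so $Z$ is connected.

\subsection*{The complex structure}
Fix $z_0=\alpha_{n_0}(p)\in Z_0$ and set $p_m=f_{n_0,m}(p)$. After increasing $n_0$, each $p_m$ has an $r$-chart $\phi_m$ modelled on $E$, where $r$ depends only on an upper bound for $d(z_0,\alpha_0(x_0))$. Let $M$ be given by Lemma \ref{chart}, and set
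$$\e=\frac1{16M^4},\qquad\theta=\frac\e{16},\qquad W=E^\omega .$$
For $n\ge n_0$ define a holomorphic map
$$A_n\colon B_X(p_n,M^{-2})\to W,\qquad A_n(q)=\big(\phi_m^{-1}f_{n,m}(q)\big)_m .$$
By Lemma \ref{chart}(1) and (2), there is a unique map $\iota$ from the $d$-ball $B(z_0,M^{-2})$ to $W$ which satisfies $\iota\circ\alpha_n=A_n$ and
\begin{equation}\label{iota}
\tfrac12d(z,z')\le\|\iota(z)-\iota(z')\|\le Md(z,z').
\end{equation}
The map $\iota\circ\alpha_n$ is holomorphic wherever it is defined, since locally it equals $A_m\circ f_{n,m}$ for large $m$.

Let $T_{n,m}$ be the differential of $\phi_m^{-1}f_{n,m}\phi_n$ at $0$, and define $J_n\colon E\to W$ by $J_nv=(T_{n,m}v)_m$. Then $\|J_n\|\le M$ and $J_mT_{n,m}=J_n$. Lemma \ref{chart}(3) gives
\begin{equation}\label{lin}
\|A_n\phi_n(u)-A_n\phi_n(v)-J_n(u-v)\|\le Mt\|u-v\|\quad\text{if }\|u\|,\|v\|\le t<\tfrac1{2M^2}.
\end{equation}
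Let $V$ be the closure of the increasing union $\bigcup_nJ_n(E)$. Since $W$ is reflexive, the formula
$$P((v_m)_m)=\wlim_mJ_mv_m$$
defines an operator $P\colon W\to V$ of norm at most $M$. It fixes each $J_nv$, so it is a projection onto $V$. Set $\beta=P\circ\iota$.

\begin{lemma}\label{bilip}
On $B(z_0,\e)$ we have $\frac14d(z,z')\le\|\beta(z)-\beta(z')\|\le M^2d(z,z')$.
\end{lemma}
\begin{proof}
The upper bound is clear. For the lower one we may assume that $z,z'\in Z_0$ and that $d=d(z,z')>0$. For large $n$ we can write $z=\alpha_n\phi_n(u)$ and $z'=\alpha_n\phi_n(v)$, with $\|u\|,\|v\|\le M\e$ and $\|u-v\|\le2Md$. By \eqref{lin}, the vector $\iota(z)-\iota(z')$ is within $2M^3\e d$ of $V$. Its image under $I-P$ therefore has norm at most $4M^4\e d=d/4$. Now use \eqref{iota}.
\end{proof}

\begin{definition}
Let $O\subset\C$ be open and $g\colon O\to Z$. A sequence of holomorphic maps $g_m\colon O\to X$, defined for large $m$, is an {\sl asymptotic lift} of $g$ if
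$$\lim_mk_X(g_m(t),f_{n,m}(q))=d(g(t),\alpha_n(q)),\qquad\forall\,t\in O,\ q\in X,\ n\ge0 .$$
\end{definition}

If $(g_m)$ and $(g'_m)$ are asymptotic lifts of $g$ and $g'$, then approximating $g'(t')$ by points of $Z_0$ gives
\begin{equation}\label{two}
\lim_mk_X(g_m(t),g_m'(t'))=d(g(t),g'(t')).
\end{equation}
By equicontinuity the convergence is locally uniform.

\begin{lemma}\label{lift}
Let $\gamma\colon\overline\D\to V$ be continuous and holomorphic on $\D$, with $\|\gamma\|\le\theta$. Then $\gamma=\beta\circ g$ for some $g\colon\overline\D\to B(z_0,\e)$. On $\D$, the map $g$ has an asymptotic lift $g_m\colon\D\to B_X(p_m,\e/2)$ such that $\alpha_m\circ g_m\to g$ uniformly.
\end{lemma}
\begin{proof}
Set $\theta_j=2^{-j}\theta$. We construct integers $n_0<n_1<\cdots$ and continuous maps $c_j\colon\overline\D\to X$, holomorphic on $\D$, with $c_0\equiv p_{n_0}$ and
\begin{equation}\label{ind}
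\|\gamma-\beta\alpha_{n_j}c_j\|\le\theta_j,\qquad k_X(c_{j+1},f_{n_j,n_{j+1}}c_j)\le4\theta_j\qquad\text{on }\overline\D .
\end{equation}
The second inequality keeps $c_j$ in $B_X(p_{n_j},8\theta)=B_X(p_{n_j},\e/2)$.

Suppose that $c_j$ is given. The error $\gamma-\beta\alpha_{n_j}c_j$ is a uniform limit of $V$-valued polynomials. Hence it is within $\theta_j/4$ of $J_n\pi$, for some $n>n_j$ and some $E$-valued polynomial $\pi$. For each $t\in\overline\D$,
$$\lim_{m\to\omega}\|T_{n,m}\pi(t)\|=\|J_n\pi(t)\|\le\tfrac54\theta_j .$$
The functions $T_{n,m}\pi$ are equicontinuous on $\overline\D$. So there is $m\ge n$ such that $\xi=T_{n,m}\pi$ satisfies $\|\xi\|\le2\theta_j$ on $\overline\D$. Set
$$n_{j+1}=m,\qquad u=\phi_m^{-1}f_{n_j,m}c_j,\qquad c_{j+1}=\phi_m(u+\xi).$$
Both $u$ and $u+\xi$ have norm at most $M\e$, so Lemma \ref{chart}(1) gives the second inequality in \eqref{ind}. Since $J_m\xi=J_n\pi$, \eqref{lin} gives
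$$\|\beta\alpha_mc_{j+1}-\beta\alpha_{n_j}c_j-J_n\pi\|\le M^3\e\cdot2\theta_j\le\theta_j/4 .$$
This yields the first inequality for $j+1$.

By \eqref{ind}, the maps $\alpha_{n_j}c_j$ converge uniformly to a map $g$ with $\beta\circ g=\gamma$. For $n_j\le m<n_{j+1}$ set $g_m=f_{n_j,m}c_j$. Then $k_X(g_m,f_{n_i,m}c_i)\le8\theta_i$ for all $m\ge n_i$. Letting first $m$ and then $i$ tend to infinity, we see that $(g_m)$ is an asymptotic lift of $g$.
\end{proof}

Set $U=\{z\in B(z_0,\e):\|\beta(z)\|<\theta\}$. By the two lemmas, the second applied to constant discs, $\beta\colon U\to\theta\B_V$ is a bi-Lipschitz homeomorphism. Moreover $U\supset B(z_0,\theta/M^2)$. This radius is bounded below when $z_0$ stays in a bounded set, so the sets $U$ cover $Z$ as $z_0$ varies in $Z_0$.

\begin{lemma}\label{crit}
Let $G$ be a continuous map from an open set $O\subset Z$ to a manifold. If $G\circ\alpha_n$ is holomorphic on $\alpha_n^{-1}(O)$ for all $n$, then $G\circ\beta^{-1}$ is holomorphic on $\beta(U\cap O)$.
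\end{lemma}
\begin{proof}
The statement is local, so we may assume that $G$ takes values in a Banach space. Let $\gamma$ be a closed affine disc in $\beta(U\cap O)$, and let $(g_m)$ be given by Lemma \ref{lift}. For large $m$ the maps $G\alpha_mg_m$ are defined and holomorphic on $\D$, and they converge uniformly to $G\beta^{-1}\gamma$.
\end{proof}

Taking for $G$ a second chart, we see that the charts $(U,\beta)$ form a holomorphic atlas. Thus $Z$ is a complex manifold, and the maps $\alpha_n$ are holomorphic.

\subsection*{The Kobayashi distance}
Since $\alpha_n=\alpha_m\circ f_{n,m}$, we have $k_Z\le d$ on $Z_0$, and by continuity on $Z$. For the opposite inequality we must lift an arbitrary holomorphic disc $g\colon\D\to Z$, which we now fix.

Call a compact convex set $K\subset\D$ {\sl good} if there are an open neighbourhood $O\subset\D$ of $K$, a number $\rho>0$ and, for large $m$, holomorphic maps $S_m\colon O\times\B_E\to X$ such that
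\begin{itemize}
\item $S_m(t,\cdot)$ is a $\rho$-chart at $S_m(t,0)$ for every $t\in O$;
\item $(S_m(\cdot,0))$ is an asymptotic lift of $g|_O$.
\end{itemize}

\begin{proposition}\label{good}
Every compact convex set $K\subset\D$ is good.
\end{proposition}
\begin{proof}
Every point of $\D$ is the centre of a closed disc which $g$ maps into a chart $U$. Lemma \ref{lift} gives an asymptotic lift $(g_m)$ on the interior of this disc. By Lemma \ref{chart}(4), the maps $\phi_m(\phi_m^{-1}g_m(t)+u/2)$ show that all compact convex subsets of the interior are good. By repeated bisection it is now enough to prove that $K$ is good whenever its two halves with respect to a line are. Let these be $K_1=K\cap\{\Re t\le c\}$ and $K_2=K\cap\{\Re t\ge c\}$, with data $(O_i,\rho,S^i_m)$.

{\sl Step 1: the splitting.} Let $N$ be the open $\delta$-neighbourhood of $K$, and set
$$N_1=N\cap\{\Re t<c+\delta\},\quad N_2=N\cap\{\Re t>c-\delta\},\quad N_{12}=N_1\cap N_2,$$
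where $\delta$ is so small that $\overline{N_i}\subset O_i$. Let $\chi$ be a smooth function equal to $0$ for $\Re t\le c-\delta/2$ and to $1$ for $\Re t\ge c+\delta/2$. For a bounded holomorphic $h\colon N_{12}\to E$, let $w$ be the Cauchy transform of $h\,\bar\partial\chi$ over $N_{12}$. Then $H_1h=w-\chi h$ and $H_2h=w+(1-\chi)h$ are holomorphic on $N_1$ and $N_2$ respectively, and
$$H_2h-H_1h=h,\qquad\|H_ih\|_\infty\le H\|h\|_\infty,$$
with $H\ge1$ independent of $h$. Set $\eta=1/(100H)$.

{\sl Step 2: the transition maps.} Let $L\Subset O_1\cap O_2$ be a convex open neighbourhood of $\overline{N_{12}}$. By \eqref{two}, $k_X(S^1_m(t,0),S^2_m(t,0))\to0$ uniformly on $L$. Hence, with $a=\tanh(\rho/2)$, for large $m$ there are holomorphic maps $\Theta_m\colon L\times a\B_E\to\B_E$ such that
$$S^1_m(t,u)=S^2_m(t,\Theta_m(t,u)),$$
and $\Theta_m(\cdot,0)\to0$ uniformly. The same holds with the indices $1$ and $2$ interchanged. By the Cauchy estimates, the operators $C_m(t)=\partial_u\Theta_m(t,0)$ and their inverses are uniformly bounded for large $m$. So $C=(C_m)$ is a holomorphic map from $L$ to the invertible group of the Banach algebra $\ell^\infty(\mathcal L(E))$.

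Fix $t_0\in N_{12}$. For a large integer $\nu$, write $C(t)$ as the product of $C(t_0)$ and the factors
$$C\big(t_0+\tfrac{j}\nu(t-t_0)\big)^{-1}C\big(t_0+\tfrac{j+1}\nu(t-t_0)\big),\qquad0\le j<\nu .$$
Near $\overline{N_{12}}$ these factors are close to the identity, so they have holomorphic logarithms, which can be approximated by polynomials. We obtain an entire map $G=(G_m)$ into the invertible group with $\|G^{-1}C-I\|\le\eta$ on $N_{12}$. Write
$$G_m(t)^{-1}\Theta_m(t,u)=u+R_m(t,u).$$
Then $R_m(\cdot,0)\to0$ uniformly on $N_{12}$. There is also $0<b<a/4$, independent of $m$, such that $\|\partial_uR_m\|\le2\eta$ on $N_{12}\times2b\B_E$ and $2b\|G\|<1$ on $N$.

{\sl Step 3: the gluing.} Consider the holomorphic maps $h\colon N_{12}\times b\B_E\to E$ with $\|h\|_\infty\le b/(20H)$, and let $H_i$ act on the variable $t$. For large $m$, the map
$$h\mapsto R_m\big(t,u+H_1h(t,u)\big)$$
preserves this set, because $\|R_m(\cdot,0)\|_\infty+4\eta b\le5\eta b=b/(20H)$. Its Lipschitz constant is at most $2\eta H=1/50$. Let $h_m$ be its fixed point. Setting $u=0$ gives $\|h_m(\cdot,0)\|_\infty\le2\|R_m(\cdot,0)\|_\infty\to0$. Since $H_1h_m+h_m=H_2h_m$, the fixed point equation says that
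$$S^1_m(t,u+H_1h_m)=S^2_m\big(t,G_m(t)(u+H_2h_m)\big),\qquad t\in N_{12}.$$
The two sides thus define one holomorphic map on $N\times b\B_E$. Let $S_m(t,v)$ be its value at $u=bv/2$.

For $\|u\|<b/2$ we have $\|\partial_uH_ih_m\|\le1/10$. So $u\mapsto u+H_ih_m(t,u)$ maps this ball biholomorphically onto an open set containing the ball of radius $b/4$ about $H_ih_m(t,0)$, and $H_ih_m(t,0)\to0$ uniformly. Since $G^{\pm1}$ are bounded on $N$, Lemma \ref{chart}(4) shows that $S_m(t,\cdot)$ is a $\rho'$-chart, with $\rho'$ independent of $t$ and of large $m$. Finally $k_X(S_m(\cdot,0),S_m^i(\cdot,0))\to0$ on $N_i$, so $(S_m(\cdot,0))$ is an asymptotic lift of $g|_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{direct}]
Let $g\colon\D\to Z$ be holomorphic, and let $s<1$. Apply Proposition \ref{good} to $s\overline\D$ and set $g_m=S_m(\cdot,0)$. By \eqref{two},
$$d(g(t),g(t'))=\lim_mk_X(g_m(t),g_m(t'))\le k_{s\D}(t,t').$$
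Letting $s\to1$, we see that holomorphic discs do not increase $d$. Hence $d\le k_Z$, and so $d=k_Z$. This proves that $Z$ is complete hyperbolic, as well as the first identity in (2).

In the second identity the inequality $\ge$ is clear. Let $\xi\in T_qX$, and let $g$ be a disc with $g(0)=\alpha_n(q)$ and $g'(0)=\lambda\,d\alpha_n(\xi)$, where $\lambda>0$. Choose a germ of holomorphic curve $c$ in $X$ with $c(0)=q$ and $c'(0)=\lambda\xi$. Then $d(g(t),\alpha_nc(t))=O(|t|^2)$. Let $S_m$ be as above. On a fixed small disc and for large $m$ we can write
$$f_{n,m}c(t)=S_m(t,w_m(t)),$$
where $w_m$ is holomorphic with values in $\B_E$. By Lemma \ref{chart}(2), $\limsup_m\|w_m(t)\|=O(|t|^2)$. With the Cauchy estimates this gives $w_m(0)\to0$ and $w_m'(0)\to0$. For large $m$, the disc $t\mapsto S_m(t,w_m(0)+tw_m'(0))$ is therefore defined on $s\D$, and it has the same $1$-jet at $0$ as $f_{n,m}c$. Thus $\lim_mf_{n,m}^*\kappa_X(\xi)\le1/(\lambda s)$, which proves (2).

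Let $(h_n)$ be as in (1). Compatibility gives $k_Q(h_n(x),h_n(y))\le d(\alpha_n(x),\alpha_n(y))$. So $\Gamma$ is well defined and $1$-Lipschitz on $Z_0$. It extends uniquely to $Z$ by completeness, and it is holomorphic by Lemma \ref{crit}.

Finally let $\dim E<\infty$. Then some $J_n$ maps onto $V$, and has a linear right inverse $S_0$. For a suitable $m$, the right inverse $S=T_{n,m}S_0$ of $J_m$ has norm at most $2$. By \eqref{lin}, on $2\theta\overline{\B}_V$ the map $v\mapsto\beta\alpha_m\phi_m(Sv)-v$ vanishes at $0$ and has Lipschitz constant at most $8M^2\theta<1/2$. By the contraction principle, $U\subset\alpha_m(X)$. Hence $Z_0=Z$, and no extension of $\Gamma$ is needed.
\end{proof}

\section{Autonomous iteration}

\begin{definition}\label{semi}
Consider triples $(\Lambda,h,\vp)$, where $h\colon X\to\Lambda$ is holomorphic, $\vp\in{\rm Aut}(\Lambda)$ and $h\circ f=\vp\circ h$. Such a triple is a {\sl semi-model} if $\bigcup_{n\ge0}\vp^{-n}(h(X))$ is dense in $\Lambda$. A semi-model $(Z,\ell,\tau)$ is {\sl canonical} if $Z$ is complete hyperbolic and, for every triple with $\Lambda$ complete hyperbolic, there is a holomorphic map $\eta\colon Z\to\Lambda$ with
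$$\eta\circ\ell=h,\qquad\eta\circ\tau=\vp\circ\eta .$$
\end{definition}

By density $\eta$ is unique, so a canonical semi-model is unique up to isomorphism.

\begin{proof}[Proof of Theorem \ref{A}]
We argue as in \cite{Ar}. Apply Theorem \ref{direct} to $f_{n,m}=f^{m-n}$. The families $(\alpha_n\circ f)$ and $(\alpha_{n+1})$ are compatible, so there are holomorphic self-maps $\tau,\tau'$ of $Z$ with $\tau\alpha_n=\alpha_nf$ and $\tau'\alpha_n=\alpha_{n+1}$. Both $\tau\tau'$ and $\tau'\tau$ fix $Z_0$ pointwise, so $\tau$ is an automorphism. With $\ell=\alpha_0$ we have $\alpha_n=\tau^{-n}\ell$, and $(Z,\ell,\tau)$ is a semi-model.

Given a triple $(\Lambda,h,\vp)$ with $\Lambda$ complete hyperbolic, let $\eta$ correspond to the compatible family $(\vp^{-n}h)$. Then $\eta\ell=h$, and $\eta\tau=\vp\eta$ on $Z_0$, hence on $Z$.

The first two identities in \eqref{F} are Theorem \ref{direct}(2). They give $s_m(x)=k_Z(\ell(x),\tau^m\ell(x))$, so $c(\tau)=\lim_ms_m(x)/m$. By subadditivity, $m\,c(f)\le k_X(y,f^m(y))$ for all $y$. Hence $m\,c(f)\le s_m(x)\le k_X(x,f^m(x))$, and $c(\tau)=c(f)$.
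\end{proof}

\begin{remark}\label{shift}
If $\dim X<\infty$, Theorem \ref{direct}(3) shows that $(Z,\ell,\tau)$ is canonical in the original sense of \cite{Ar}. In general density cannot be replaced by equality. Let $f$ be the unilateral shift on the ball of $\ell^2$, and let $(Z,\ell,\tau)$ be any triple with $Z$ hyperbolic satisfying \eqref{F}. Then $\ell$ is an isometry, so each set $\tau^{-n}\ell(X)$ is closed. Each is nowhere dense in the next one. By Baire's theorem they do not cover $Z$.
\end{remark}

\section{The unit ball}\label{ballF}

At a fixed point in the centre of a ball, the base space depends only on the linear part of the system.

\begin{theorem}\label{ball}
Let $E$ be superreflexive and let $(f_{n,m})$ be a forward system on $\B_E$ fixing $0$. Then $Z$ is biholomorphic to $\B_V$, where $V\subset E^\omega$ is the closure of the set of sequences $(d_0f_{n,m}(v))_m$, with $n\ge0$ and $v\in E$. The space $V$ is the range of a contractive projection of $E^\omega$.
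\end{theorem}
\begin{proof}
Theorem \ref{direct} applies by Proposition \ref{ex}(2). In the construction of Section \ref{NA} take $z_0=\alpha_0(0)$ and $\phi_m=\id$. By the Schwarz lemma $\|P\|\le1$, and $A_n$ is defined on all of $\B_E$, with $\|A_n(q)\|\le\|q\|$. By Theorem \ref{direct}(1), $\iota$ extends to a holomorphic map $Z\to\B_W$. Hence $\beta=P\iota$ extends to a holomorphic map $Z\to\B_V$. We show that it is a biholomorphism.

Define a holomorphic self-map of $\B_W$ by $\Phi((q_m)_m)=\wlim_mA_m(q_m)$. It satisfies $\Phi(0)=0$, $d_0\Phi=P$ and $\Phi\circ\iota=\iota$. Let $G_j$ be the restriction of $\Phi^j$ to $\B_V$, and let $\sigma=\iota\circ(\beta|_U)^{-1}$. By Cartan's uniqueness theorem $PG_j=\id$, and clearly $P\sigma=\id$. So $e_j=G_j-\sigma$ takes values in $\ker P$, and near $0$
$$e_{j+1}(v)=\Phi(\sigma(v)+e_j(v))-\Phi(\sigma(v))=O(\|v\|\,\|e_j(v)\|).$$
By induction $e_j(v)=O(\|v\|^{j+1})$. The Schwarz lemma now gives $\|G_i(v)-G_j(v)\|\le2\|v\|^{j+1}$ for $i\ge j$. Thus $G_j$ converges to a holomorphic map $G\colon\B_V\to\B_W$, which equals $\sigma$ near $0$. By the identity principle, $G\circ\beta=\iota$ on $Z$.

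If $\|\iota(z)\|,\|\iota(z')\|<s<1$, then $d(z,z')\le\|\iota(z)-\iota(z')\|/(1-s)$. It follows that $\beta$ is injective, that its image is closed in $\B_V$, and that $d_z\beta$ is bounded below for every $z$. Among the operators which are bounded below, the invertible ones form an open and closed set. Since $Z$ is connected and $d_{z_0}\beta$ is invertible, $\beta$ is a local biholomorphism. Its image is open and closed, hence equal to $\B_V$.
\end{proof}

Recall that the bounded symmetric domains are, up to biholomorphism, the unit balls of JB$^*$-triples, and that they are homogeneous \cite{K83}. Such a domain has finite rank if and only if the triple is reflexive, and the triple is then isomorphic to a Hilbert space (see \cite{Chu}). The class of JB$^*$-triples is stable under $\ell^\infty$-sums, ultrapowers \cite{Di} and contractive projections \cite{K84}.

\begin{corollary}\label{CF}
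Theorem \ref{C} holds for the canonical semi-model.
\end{corollary}
\begin{proof}
Theorem \ref{A} applies by Proposition \ref{ex}(1). Choose automorphisms $\psi_n$ of $X=\B_E$ with $\psi_n(f^n(0))=0$. The system $\psi_mf^{m-n}\psi_n^{-1}$ fixes $0$ and has the same limit $Z$. So $Z\cong\B_V$, where $V$ is a reflexive JB$^*$-triple. If $E$ is a Hilbert space, so are $E^\omega$ and $V$.
\end{proof}

\part{Backward iteration}
\section{Preliminaries}

A {\sl backward system} on $X$ is a family of holomorphic self-maps $(f_{n,m})_{m\ge n\ge0}$ with $f_{n,n}=\id$ and $f_{n,j}\circ f_{j,m}=f_{n,m}$. Its backward orbits are the sequences with $f_{n,m}(y_m)=y_n$. Let $X$ be hyperbolic, with bounded geometry along a backward orbit $y=(y_n)$. Set
$$D(p,q)=\sup_nk_X(p_n,q_n),\qquad\X=\{p\in X^\N:D(p,y)<\infty\}.$$
The class $[y_n]$ is a closed subset of the metric space $(\X,D)$.

If $p\in\X$, then all the points $p_n$ have $r$-charts $\phi_n$ with the same $r$, modelled on spaces $E_n$. Let $\mathbf E$ be the $\ell^\infty$-sum of the $E_n$. By Lemma \ref{chart}, the map $u\mapsto(\phi_n(u_n))_n$ is bi-Lipschitz from the ball of radius $1/(2M^2)$ in $\mathbf E$ onto an open subset of $\X$. These charts make $\X$ a complex manifold, possibly disconnected. A map from a manifold $Q$ into $\X$ is holomorphic if and only if all its coordinates are: in that case it is $1$-Lipschitz from $k_Q$ to $D$, hence locally bounded in the charts.

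\section{Non-autonomous iteration}

\begin{theorem}\label{inverse}
In the above setting, let $X$ be modelled on a reflexive space. Then $Z=[y_n]$ is a closed complex submanifold of $\X$.

If $X$ is a bounded convex domain, then $Z$ is connected and is a holomorphic retract of $\X$. In this case the coordinate maps $\alpha_m\colon Z\to X$ satisfy
$$\lim_m\alpha_m^*k_X=k_Z,\qquad\lim_m\alpha_m^*\kappa_X=\kappa_Z .$$
\end{theorem}
\begin{proof}
Let $z\in Z$. Take $r$-charts $\phi_n$ at $z_n$, and set $F_{n,m}=\phi_n^{-1}f_{n,m}\phi_m$. The spaces $E_n$ are reflexive. For $u\in\mathbf E$ with $\|u\|<1/M$ we can therefore define
$$\Phi(u)_n=\wlim_mF_{n,m}(u_m),\qquad\Delta(u)=\sup_{m\ge n\ge0}\|F_{n,m}(u_m)-u_n\| .$$
The map $\Phi$ is holomorphic, and $\|\Phi(u)-u\|\le\Delta(u)\le2M\|u\|$. Moreover $\Delta(u)=0$ exactly when $u$ represents a backward orbit. We claim that
\begin{equation}\label{newton}
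\Delta(\Phi(u))\le2M\Delta(u)^2\qquad\text{if }\|u\|+\Delta(u)<1/M .
\end{equation}

Fix $n\le m$. For $j\ge m$ set $a_j=F_{m,j}(u_j)$, and let $a=\wlim_ja_j=\Phi(u)_m$. All these points are within $\Delta(u)$ of $u_m$. At each of them, $F_{n,m}$ differs by at most $M\Delta(u)^2$ from its first order Taylor polynomial at $u_m$. This polynomial is affine, hence weakly continuous. Thus $F_{n,m}(a)$ is within $2M\Delta(u)^2$ of $\wlim_jF_{n,m}(a_j)=\Phi(u)_n$, which proves \eqref{newton}.

Let $\|u\|<1/(16M^3)$. Then $\Delta(u)<1/(8M^2)$, and by \eqref{newton} each application of $\Phi$ at least halves $\Delta$. The iterates stay in the ball of radius $1/(2M^2)$ and converge uniformly to a holomorphic map $\rho$ with $\Delta\circ\rho=0$. So near $0$ the map $\rho$ is a retraction onto $Z$. Following Cartan \cite{Ca}, set $P=d_0\rho$ and $\Psi=P\rho+(I-P)(\id-\rho)$. Then $d_0\Psi=I$ and $\Psi\circ\rho=P\circ\Psi$. In the chart $\Psi$, the set $Z$ coincides with the range of the projection $P$. This proves the first assertion.

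Now let $X$ be a bounded convex domain. Then $k_X$ is computed by single discs rather than by chains \cite{DTV}, and the closed Kobayashi balls are convex and closed in norm (see \cite{KRS}), hence weakly compact. Given $p,q\in\X$ and $0<t<1$ with $\artanh t>D(p,q)$, choose discs $g_n\colon\D\to X$ with $g_n(0)=p_n$ and $g_n(t)=q_n$. Together they form a holomorphic disc in $\X$. Hence $\X$ is connected and $k_\X=D$. In the same way, $\kappa_\X$ is the supremum of the Kobayashi lengths of the coordinates.

Using the linear structure of the ambient space, define on all of $\X$
$$\Phi(p)_n=\wlim_mf_{n,m}(p_m),\qquad\rho(p)_n=\wlim_j\Phi^j(p)_n .$$
Neither map increases the distance $D$ from $y$, so both are holomorphic self-maps of $\X$. They fix $Z$ pointwise. Near $y$ they are the maps considered above, for the affine charts of Proposition \ref{ex}(3). Thus $f_{n,m}(\rho(p)_m)=\rho(p)_n$ for $p$ near $y$, and by the identity principle for all $p\in\X$. So $\rho$ is a holomorphic retraction of $\X$ onto $Z$. It follows that $Z$ is connected, and that $k_Z$ and $\kappa_Z$ are the restrictions of $k_\X$ and $\kappa_\X$. On $Z$ the suprema defining these are non-decreasing limits.
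\end{proof}

\section{Autonomous iteration}

\begin{definition}
A pre-model $(\Lambda,h,\vp)$ is {\sl associated with $[y_n]$} if $(h(\vp^{-n}(x)))_n\in[y_n]$ for all $x\in\Lambda$. Such a pre-model $(Z,\ell,\tau)$ is {\sl canonical} if for every pre-model $(\Lambda,h,\vp)$ associated with $[y_n]$ there is a unique holomorphic map $\eta\colon\Lambda\to Z$ with $\ell\circ\eta=h$ and $\tau\circ\eta=\eta\circ\vp$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{B}]
A bounded convex domain has bounded geometry by Proposition \ref{ex}(3). In both cases apply Theorem \ref{inverse} to $f_{n,m}=f^{m-n}$. Since $(y_n)$ has bounded step, the mutually inverse maps
$$\tau(z)=(f(z_n))_n,\qquad\tau^{-1}(z)=(z_{n+1})_n$$
preserve $Z=[y_n]$. They are holomorphic because their coordinates are. With $\ell(z)=z_0$ we have $\ell\tau=f\ell$ and $\ell\tau^{-n}=\alpha_n$.

If $(\Lambda,h,\vp)$ is associated with $[y_n]$, the only possible choice of $\eta$ is $\eta(x)=(h(\vp^{-n}(x)))_n$. This map is holomorphic and has the required properties.

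In the convex case, Theorem \ref{inverse} gives the first two identities in \eqref{Bk}. It also gives $\sigma_m(z)=k_Z(z,\tau^{-m}(z))=k_Z(\tau^m(z),z)$, whence the third.
\end{proof}

\begin{remark}
Without convexity $Z$ may be disconnected. Let $X$ be the component containing the points $(\pm1,0)$ of
$$\Big\{(t,x)\in\C\oplus\ell^2:\ \|x\|<2,\ \big|t^2+\textstyle\sum_jx_j^2-1\big|<\frac12\Big\};$$
the two points are joined by a real circle. By the Schwarz lemma, Kobayashi balls of $X$ lie at positive distance from $\partial X$, so $X$ has bounded geometry along constant sequences. Let $f(t,x)=(t,Sx)$, where $S$ is the unilateral shift. The backward orbits are the constant sequences $(t,0)$. They form one class $Z=\{|t^2-1|<\frac12\}$, which has two components.
\end{remark}

\section{The unit ball}

The next result is dual to Theorem \ref{ball}.

\begin{theorem}\label{ballB}
Let $E$ be reflexive and let $(f_{n,m})$ be a backward system on $\B_E$ fixing $0$. Then the class $Z$ of the constant orbit $0$ is biholomorphic to $\B_V$, where
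$$V=\{v\in\ell^\infty(E):d_0f_{n,m}(v_m)=v_n\ \ \forall\,m\ge n\}.$$
The space $V$ is the range of a contractive projection of $\ell^\infty(E)$.
\end{theorem}
\begin{proof}
Here $\X$ is the unit ball of $\ell^\infty(E)$. Let $\rho\colon\X\to Z$ be the retraction of Theorem \ref{inverse}. By the Schwarz lemma, $P=d_0\rho$ is a contractive projection onto $T_0Z\subset V$. Since $d_0\Phi$ fixes $V$ pointwise, so does $P$, and $T_0Z=V$. By Cartan's uniqueness theorem, $P\circ\rho=\id$ on $\B_V$. As $\rho\colon\B_V\to Z$ is biholomorphic near $0$, we have $\rho\circ P=\id$ near $0$ in $Z$, and hence on all of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
In view of Corollary \ref{CF}, only the pre-model remains. Conjugating by automorphisms which send $y_n$ to $0$, we obtain a system as in Theorem \ref{ballB}. Thus $Z\cong\B_V$, where $V$ is a JB$^*$-triple. For $v\in V$ the sequence $\|v_n\|$ is non-decreasing, so $V$ embeds isometrically in $E^\omega$. Hence $V$ is reflexive, and it is a Hilbert space if $E$ is.
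\end{proof}

\part{Sharpness of the hypotheses}
\section{Counterexamples}

The following four propositions prove Theorem \ref{Dd}. Second differentials are computed in an arbitrary chart, as symmetric bilinear maps.

\begin{proposition}
The self-map $f(z,w_1,w_2)=(2^{-8}z,2^{-2}w_1,2^{-1}w_2)$ of
$$X=\{|z|^2+|w_1|^4+|w_1w_2^2|^2+|w_2|^{10}<\Re z\}\subset\C^3$$
has the properties stated in Theorem \ref{Dd}{\rm (1)}.
\end{proposition}
\begin{proof}
The set $X$ is a bounded pseudoconvex complete Reinhardt domain centred at $(\frac12,0,0)$, with smooth real analytic boundary. It is therefore of finite type \cite{DF} and complete hyperbolic \cite{Pf}. Set $u=w_1$, $s=w_1w_2$ and $v=w_1w_2^2$. By inspection, $f(X)\subset X$ and
$$\Omega\coloneqq\bigcup_nf^{-n}(X)=\{|u|^4+|v|^2<\Re z\}.$$
The maps $(z,u)$, $(z,s)$ and $(z,v)$ send $\Omega$ onto
$$\{|u|^4<\Re z\},\qquad\{3\cdot2^{-2/3}|s|^{8/3}<\Re z\},\qquad\{|v|^2<\Re z\}.$$
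These convex domains contain no complex line, so they are complete hyperbolic \cite{Ba2}. The three maps intertwine $f$ with linear automorphisms, and so they are semi-models in both senses.

Suppose that all three factor through a semi-model $(Z,\ell,\tau)$ with $Z$ hyperbolic. The map $\ell$ extends to $\Omega$ as $\tau^{-n}\ell f^n$, and $\ell(\Omega)$ is dense. There are holomorphic functions $\tilde u,\tilde s,\tilde v$ on $Z$ which pull back to $u,s,v$. By density, $\tilde u\tilde v=\tilde s^2$. The line $\{(1,0)\}\times\C\subset\Omega$ is mapped to a single point $p$, where the three functions vanish.

Assume that $Z$ is a manifold. Differentiating twice, we get $d\tilde u\,d\tilde v=(d\tilde s)^2$ as quadratic forms on $T_pZ$. On the image of the vector $\partial/\partial w_1$ at $(1,0,w_2)$, the differentials $d\tilde u,d\tilde s,d\tilde v$ take the values $1,w_2,w_2^2$. Since $w_2$ is arbitrary, they are linearly independent. This is a contradiction.

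Assume now that $Z$ is a finite dimensional complex space and that $\ell(\Omega)=Z$, as in Theorem \ref{old}. Small closed Kobayashi balls about $p$ are compact \cite{Ba1}. Fix a small $c>0$. For small $\delta>0$, the disc $t\mapsto(1,t\delta^2,c/\delta)$, $|t|<1/(2c^2)$, lies in $\Omega$. So the points $\ell(1,\delta^2,c/\delta)$ are within $\artanh(2c^2)$ of $p$. As $\delta\to0$ they accumulate at a point where $\tilde u=0$ and $\tilde v=c^2$. No such point lies in $\ell(\Omega)$, because $u=0$ implies $v=0$ on $\Omega$.
\end{proof}

\begin{proposition}
The self-map of the unit ball of $\ell^\infty(\Z)$ given by $f(x)_{-1}=x_0^2$ and $f(x)_j=x_{j+1}$ for $j\ne-1$ has no canonical semi-model.
\end{proposition}
\begin{proof}
Let $\pi\colon\ell^\infty(\Z)\to\ell^\infty(\N)/c_0$ be the restriction to $j\ge0$ followed by the quotient map. Set $h_1(x)_j=x_j$ for $j<0$ and $h_1(x)_j=x_j^2$ for $j\ge0$, and set $h_2=\pi$. Both maps are onto the unit balls of their target spaces. Both intertwine $f$ with the shift, which is an automorphism of these balls. Moreover $\pi h_1=h_2^2$.

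Suppose that $(Z,\ell,\tau)$ is canonical, and let $\eta_1,\eta_2$ be the induced maps. By density, $\pi\eta_1=\eta_2^2$. Let $p=\ell(0)$, and define $a\colon\ell^\infty(\N)\to T_pZ$ by $a(x)=d_0\ell(x)$, where $x$ is extended by zero. Every finitely supported $x$ is annihilated by a power of $d_0f$. Since $\ell f=\tau\ell$ and $\tau$ is invertible, $a$ vanishes on $c_0$.

Let $Lx$ be the restriction to $\N$ of $\frac12d^2_p\eta_1(a(x),a(\mathbf1))$. Then $L$ is a bounded operator on $\ell^\infty(\N)$ which vanishes on $c_0$. Differentiating $\pi\eta_1=\eta_2^2$ twice at $p$ gives $\pi Lx=\pi x$. So $I-L$ is a bounded projection of $\ell^\infty(\N)$ onto $c_0$. By Phillips' theorem \cite{Ph} there is no such projection.
\end{proof}

\begin{proposition}
There are self-maps as in Theorem \ref{Dd}{\rm (3)} and {\rm (4)}.
\end{proposition}
\begin{proof}
Let $Y$ be a separable Banach space without the approximation property \cite{En}. Choose linearly independent vectors $e_j\in Y$ with dense span and $\|e_j\|\le2^{-j}$, and let $Y_n$ be the span of $e_1,\dots,e_n$. For $n\ge1$ give $E_n=\C\times Y_n\times Y_1\times\dots\times Y_{n-1}$ the maximum norm, and define $F_n\colon E_n\to E_{n+1}$ by
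$$F_n(t,y,w_1,\dots,w_{n-1})=(t,y,w_1,\dots,w_{n-1},ty).$$
The $\ell^2$-sum $E$ of the $E_n$ is separable and reflexive. The polynomial map $F(x)=(0,F_1(x_1),F_2(x_2),\dots)$ preserves the norm on $\B_E$.

Let $G$ be the space of triples $(t,y,(w_j))$, where $t\in\C$, $y\in Y$, $w_j\in Y_j$ and $(w_j)$ converges in $Y$, with the supremum norm. Define $h_n\colon E_n\to G$ by
$$h_n(t,y,w_1,\dots,w_{n-1})=(t,y,(w_1,\dots,w_{n-1},ty,ty,\dots)).$$
Then $h_{n+1}F_n=h_n$. Hence $h(x)=(h_n(x_n))_n$, extended by zero for $n\le0$, maps $\B_E$ into the unit ball of $\ell^2(\Z,G)$ and intertwines $F$ with the bilateral shift.

Suppose that $(Z,\ell,\tau)$ is a canonical semi-model for $F$. Set $\alpha_n=\tau^{-n}\ell$ and $p=\ell(0)$. Let $(\tilde t,\tilde y,(\tilde w_j))\colon Z\to G$ be the component of index $0$ of the map induced by $h$. Its composition with $\alpha_n$ is $x\mapsto h_n(x_n)$. By density,
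\begin{equation}\label{ty}
\lim_j\tilde w_j=\tilde t\,\tilde y\qquad\text{on }Z .
\end{equation}
For $y\in Y_n$, let $\xi_n(t,y)\in E$ have $n$-th component $(t,y,0,\dots,0)$ and all other components zero. Since $d_0F(\xi_n)=\xi_{n+1}$, the vector $a(t,y)=d_0\alpha_n(\xi_n(t,y))\in T_pZ$ does not depend on $n$. Moreover
\begin{equation}\label{bound}
\kappa_Z(p;a(t,y))\le\max\{|t|,\|y\|\}.
\end{equation}
As $Z$ is hyperbolic, Lemma \ref{chart}(2) shows that $a$ extends to a bounded operator on $\C\times Y$. It satisfies $d_p\tilde t(a(t,y))=t$ and $d_p\tilde y(a(t,y))=y$. The operators
$$B_j\colon Y\to Y_j,\qquad B_jy=d_p^2\tilde w_j(a(1,0),a(0,y)),$$
have finite rank and are uniformly bounded. Differentiating \eqref{ty} twice at $p$ gives $B_jy\to y$ for all $y$. Thus $Y$ has the approximation property, a contradiction. This proves (3).

For (4), give $Y_n$ the Euclidean norm in which the $e_j$ are orthonormal. Let $(H,|\cdot|)$ be the Hilbert sum of all the factors of all the $E_n$. Then $H\subset E$ and $\|x\|\le|x|$. Also $|F(x)|^2\le2|x|^2$ for $x\in H\cap\B_E$. Hence
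$$f(\zeta,x)=\Big(\frac\zeta2,\frac\zeta2F\Big(\frac x\zeta\Big)\Big)$$
is a holomorphic self-map of the bounded convex domain
$$X=\{(\zeta,x)\in\C\oplus H:\ \|x\|<\Re\zeta,\ |\zeta|^2+|x|^2<1\}.$$
The map $(\zeta,x)\mapsto h(x/\zeta)$ intertwines $f$ with the shift. Suppose that $f$ has a canonical semi-model. Set $\zeta_n=2^{-n-1}$ and $p=\ell(\zeta_0,0)$, and let $a(t,y)$ be the image of $(0,\zeta_n\xi_n(t,y))$ under the differential of $\alpha_n$ at $(\zeta_n,0)$. This vector does not depend on $n$. Neither does $|\xi_n(t,y)|$, so for large $n$ the disc
$$\lambda\mapsto(\zeta_n,\lambda\zeta_n\xi_n(t,y)),\qquad|\lambda|<1/\max\{|t|,\|y\|\},$$
lies in $X$. Thus \eqref{bound} holds, and the argument concludes as before.
\end{proof}

The last example uses a shift on $c_0$, a familiar source of counterexamples about fixed points.

\begin{proposition}
The self-map $f(x)=(x_1,x_2,x_1x_2,x_3,x_4,\dots)$ of the unit ball of $c_0$ has no canonical pre-model associated with the constant orbit $0$.
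\end{proposition}
\begin{proof}
If a backward orbit starts at $x$, then $x_j=x_1x_2$ for all $j\ge3$, and so $x_1x_2=0$. Thus a canonical pre-model $(Z,\ell,\tau)$ would satisfy $\ell_1\ell_2\equiv0$. The universal property, applied to the one-point pre-model, shows that $\tau$ has a unique fixed point $p$ with $\ell(p)=0$. The pre-models $(\D,t\mapsto te_i,\id)$, $i=1,2$, give discs $\eta_i$ in $Z$ with $\ell\eta_i(t)=te_i$ and $\tau\eta_i=\eta_i$. In particular $\eta_i(0)=p$. The quadratic form $d_p\ell_1\,d_p\ell_2$ vanishes identically, but it takes the value $1$ at $\eta_1'(0)+\eta_2'(0)$.
\end{proof}

We end with two questions suggested by these examples.

\begin{question}
Does every holomorphic self-map of the unit ball of $c_0$ have a canonical semi-model?
\end{question}

\begin{question}
Let $X\subset\C^q$ be a smoothly bounded pseudoconvex domain of finite type, and let $f$ be a holomorphic self-map. Is the completed direct limit $(Z,d)$ of Section \ref{NA} always a complex space?
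\end{question}

\end{document}
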